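# Lifting 3-cycles: a short proof of the spinoriality criterion for symmetric and alternating groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and Spallone determined, in terms of character values, which real representations of $S_n$ and $A_n$ lift to the Pin group. We prove their theorem by one short argument that covers both groups. It uses no presentation, no cohomology and no adjustment of signs. In a double cover, each 3-cycle has exactly one lift of order 3. Two identities show that, under the stated conditions, these lifts generate a normal copy of $A_n$.

## 1. Introduction

Let $V$ be a finite-dimensional Euclidean space. Its Clifford algebra is generated by $V$ subject to $v^2=-|v|^2$, so orthogonal vectors anticommute. The unit vectors and $-1$ generate the group $\operatorname{Pin}(V)$. There is a surjective homomorphism $\rho:\operatorname{Pin}(V)\to \mathrm O(V)$ with kernel $\{\pm1\}$, which sends a unit vector $v$ to the reflection in $v^\perp$ [BtD, §I.6].

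A representation $\pi:G\to \mathrm O(V)$ is *spinorial* if $\pi=\rho\circ\hat\pi$ for some homomorphism $\hat\pi:G\to\operatorname{Pin}(V)$. We compose permutations from right to left, and write $\tau=(1\,2)$ and $\delta=(1\,2)(3\,4)$.

**Theorem** (Ganguly–Spallone [GS, Theorem 1.1]). *Let $n\ge4$.*

1. *A real representation of $S_n$ with character $\chi$ is spinorial if and only if*
$$\chi(1)-\chi(\tau)\equiv 0\text{ or }6 \pmod 8\qquad\text{and}\qquad \chi(1)\equiv\chi(\delta)\pmod 8 .$$
2. *A real representation of $A_n$ with character $\chi$ is spinorial if and only if $\chi(1)\equiv\chi(\delta)\pmod 8$.*

### Previous proofs

The simplest earlier proof I know is the original one [GS, §§3.1, 4.1]. It quotes two presentation theorems, both going back to Moore [M]: one for $S_n$ with three types of relation, and one for $A_n$ with four. For each group separately, it lifts the generators, examines the relations and corrects the signs of the lifts recursively. Each case also has its own parity argument.

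There is also a cohomological route, through the second Stiefel–Whitney class. Bhalerao, Ganguly and Spallone [BGS, §5] rederive that class for $S_n$ from Nakaoka's stability theorem and detection by elementary abelian 2-subgroups. One can also appeal to Schur's classification of the covering groups [S]. Both routes rest on results much stronger than the one needed.

### What is new

The contribution is the proof in Sections 2 and 3, which is simpler in three ways.

* **It quotes no structure theorem.** Beyond the definition of $\operatorname{Pin}(V)$, it uses only that 3-cycles generate $A_n$ and that conjugation relabels cycles. The work of both presentation theorems is done by identities (1) and (2) below.
* **There are no signs to adjust.** The lifts of the 3-cycles are canonical, so they are automatically permuted by conjugation.
* **One argument covers both groups.** The copy of $A_n$ is visibly normal, and adjoining one involution gives $S_n$.

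The lemma in Section 2 is classical as a statement and goes back in substance to [S]. Taking the odd-order lift of an odd-order element is a standard device. So is induction along point stabilizers, the usual way to establish presentations (see for example [VV]). Here the induction takes only a few lines, because the generating set is closed under conjugation. I do not know an earlier source for this argument. The Clifford computation (3) is standard and also appears in [GS].

## 2. Splitting a double cover

A *double cover* is a surjective homomorphism $p:E\to G$ whose kernel is a central subgroup $\{\pm1\}$ of order 2. A *section* is a homomorphism $\sigma:G\to E$ with $p\circ\sigma=\mathrm{id}$. The cover *splits* if it has a section, that is, if $p$ maps some subgroup of $E$ bijectively onto $G$. A *double transposition* is a product of two disjoint transpositions.

**Lemma.** *Let $G$ be $S_n$ or $A_n$, with $n\ge2$. A double cover $p:E\to G$ splits if and only if every element of $E$ lying over a transposition or a double transposition has square $1$.*

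*Proof.* If $\sigma$ is a section and $s^2=1$, then both lifts $\pm\sigma(s)$ of $s$ have square $1$. Conversely, assume the condition on squares. Let $E$ act on $\{1,\dots,n\}$ through $p$.

**Step 1: canonical lifts.** The two lifts of a 3-cycle $(a\,b\,c)$ have cubes $1$ and $-1$. Let $[a\,b\,c]$ be the lift with cube $1$. The set $T$ of all these elements is closed under inversion and under conjugation by $E$. Put
$$H_m=\big\langle\, [a\,b\,c] : a,b,c\le m\,\big\rangle .$$

**Step 2: $-1\notin H_m$.** We use induction on $m$, starting from $H_2=\{1\}$. For $3\le m\le n$, put $H=H_{m-1}$, and let $X$ be the set of all $[m\,a\,b]$ with $a,b<m$. Conjugation by $H$ permutes $X$, so $HX=XH$. Take any $x=[m\,a\,b]$ and $y=[m\,c\,d]$ in $X$.

*If $b=c$, then $xy\in H$.* When $a=d$, we have $xy=1$. Otherwise $x^{-1}y$ lies over $(m\,b\,a)(m\,b\,d)=(m\,a)(b\,d)$, so by hypothesis it equals its inverse $y^{-1}x$. Since $x^3=1$,
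$$xy=x^{-1}(x^{-1}y)=x^{-1}y^{-1}x\in T. \tag{1}$$
This element lies over $(a\,b\,d)$, so it is $[a\,b\,d]\in H$.

*If $b\ne c$, then $xy\in XH$.* Put $z=[m\,b\,c]$. By the previous case, $xz$ and $zy$ lie in $H$. Since $z^3=1$,
$$xy=(xz)\,z\,(zy)\in HXH=XH. \tag{2}$$

Thus the finite set $H\cup XH$ is closed under multiplication, so it equals $H_m$. By induction $-1\notin H$. Every element of $XH$ moves the point $m$, so $-1\notin XH$.

**Step 3: the section.** By Step 2, $p$ is injective on $H_n$. Its image is $A_n$, the group generated by the 3-cycles. This settles $G=A_n$.

If $G=S_n$, let $t$ be either lift of $\tau$. Then $t^2=1$, and $t$ normalizes $H_n=\langle T\rangle$. So $H_n\cup tH_n$ is a subgroup, and $p$ maps it bijectively onto $S_n$. ∎

## 3. Proof of the Theorem

Let $G$ be $S_n$ or $A_n$, and let $\pi:G\to\mathrm O(V)$ have character $\chi$. The group
$$E_\pi=\{(g,u)\in G\times\operatorname{Pin}(V):\pi(g)=\rho(u)\}$$
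is a double cover of $G$. It splits exactly when $\pi$ is spinorial.

Let $s\in G$ be an involution, and let $e_1,\dots,e_k$ be an orthonormal basis of the $(-1)$-eigenspace of $\pi(s)$. Then $\chi(1)-\chi(s)=2k$. The lifts of $\pi(s)$ are $\pm e_1\cdots e_k$, and
$$(\pm e_1\cdots e_k)^2=(-1)^{k(k-1)/2}\,e_1^2\cdots e_k^2=(-1)^{k(k+1)/2}. \tag{3}$$
This equals $1$ exactly when $k\equiv0$ or $3\pmod 4$. So the lifts of $s$ to $E_\pi$ have square $1$ if and only if
$$\chi(1)-\chi(s)\equiv0\text{ or }6\pmod 8. \tag{4}$$

In $S_n$, every transposition is conjugate to $\tau$ and every double transposition to $\delta$. The latter holds in $A_n$ too, since $\delta$ commutes with the odd permutation $\tau$. By the Lemma, $\pi$ is therefore spinorial if and only if (4) holds for $s=\delta$ and, when $G=S_n$, for $s=\tau$.

Finally, $\delta=(1\,2\,3)(2\,3\,4)$ is a product of elements of order 3, so $\det\pi(\delta)=1$. Hence $k$ is even for $s=\delta$, and (4) reduces to $\chi(1)\equiv\chi(\delta)\pmod 8$. ∎

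## 4. Complements

The proof of the Theorem is complete and uses nothing in this section.

### The number of lifts

Every section sends 3-cycles into $T$, so the only freedom is the sign of $t$ in Step 3. A spinorial representation therefore has exactly one lift for $A_n$ and exactly two for $S_n$, as stated in [GS].

### If one quotes a presentation

The proof in [GS] takes presentations for granted. With the same allowance, Step 2 becomes a single check. Carmichael's presentation [C] of $A_n$, on the generators $v_i=(1\,2\,i)$ for $3\le i\le n$, has the relations
$$v_i^3=1,\qquad (v_iv_j)^2=1\quad(i\ne j).$$
The lifts $[1\,2\,i]$ satisfy the first by definition and the second by hypothesis. They therefore define a section over $A_n$, whose image must be $H_n$. So even on these terms, the canonical lifts remove one of the two presentations and all the sign corrections. Carmichael's presentation is adapted to the nonsplit double cover of $A_n$ in [GKKL, §4].

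### Products

The Lemma's setting also gives the product theorem [GS, Theorem 1.2], without the Stiefel–Whitney classes and Künneth formula used there. (As noted in [GS, §7], Ganguly's thesis treats products by generators and relations.)

**Corollary 1.** *Let $n,n'\ge2$. A real representation $\Pi$ of $S_n\times S_{n'}$ is spinorial if and only if its restrictions to both factors are spinorial and its character satisfies (4) at $s=(\tau,\tau)$.*

*Suppose $\Pi=\pi\boxtimes\pi'$, and let $g,g'$ be the multiplicities of the eigenvalue $-1$ in $\pi(\tau),\pi'(\tau)$. Then the last condition may be replaced by $(\deg\Pi+1)gg'\equiv0\pmod2$.*

*Proof.* The derivation of (4) applies to an involution in any group, which gives necessity. Conversely, let $\sigma,\sigma'$ be sections of $E_\Pi$ over the two factors. The commutator $c(u,v)$ of $\sigma(u)$ and $\sigma'(v)$ lies in the central subgroup $\{\pm1\}$, so it is multiplicative in each variable. By (4),
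$$c(\tau,\tau)=(\sigma(\tau)\sigma'(\tau))^2=1.$$
A homomorphism on a symmetric group that kills $\tau$ is trivial, so $c$ is identically $1$. Hence $(u,v)\mapsto\sigma(u)\sigma'(v)$ is a section.

Now let $\Pi=\pi\boxtimes\pi'$, with $f=\deg\pi$ and $f'=\deg\pi'$. The multiplicities of $-1$ at $(\tau,1)$, $(1,\tau)$ and $(\tau,\tau)$ are $gf'$, $fg'$ and $gf'+fg'-2gg'$. Writing $q(k)=k(k+1)/2$ and expanding,
$$q(gf'+fg'-2gg')\equiv q(gf')+q(fg')+(ff'+1)gg'\pmod 2.$$
By (3), the first two terms on the right are even when the restrictions are spinorial. The left side is even exactly when (4) holds at $(\tau,\tau)$. ∎

### The second Stiefel–Whitney class

The formula [GS, (1.1)] follows too, without quoting a basis of $H^2(S_n,\mathbb F_2)$. We use two standard facts. First, $H^2(G,\mathbb F_2)$ classifies double covers of $G$, compatibly with restriction, and $0$ corresponds to the split cover. Second, Stiefel–Whitney classes commute with restriction, and a representation of a group of order 2 containing the sign character $k$ times has total class $(1+v)^k$, where $v$ generates $H^1$.

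**Corollary 2.** *Let $n\ge4$, and let $\pi_n$ be the permutation representation of $S_n$ on $\mathbb R^n$. Every real representation $\pi$ of $S_n$, with character $\chi$, satisfies*
$$w_2(\pi)=\Big\lfloor\frac{\chi(1)-\chi(\tau)}4\Big\rfloor\, w_1(\operatorname{sgn})^2+\frac{\chi(1)-\chi(\delta)}4\,w_2(\pi_n).$$

*Proof.* By the Lemma, a class in $H^2(S_n,\mathbb F_2)$ that vanishes on $\langle\tau\rangle$ and on $\langle\delta\rangle$ is zero. So it suffices to compare the two sides on these subgroups.

For $s\in\{\tau,\delta\}$, the class $w_2(\pi)$ restricts on $\langle s\rangle$ to $\binom k2v^2=\lfloor k/2\rfloor v^2$, where $2k=\chi(1)-\chi(s)$. On the pair $(\langle\tau\rangle,\langle\delta\rangle)$, the class $w_1(\operatorname{sgn})^2$ restricts to $(v^2,0)$ and $w_2(\pi_n)$ restricts to $(0,v^2)$. Since $k$ is even for $s=\delta$, the two sides agree. ∎
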